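# Domains of attraction and unconditional limit theorems for Fréchet means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The omnibus central limit theorem of Bhattacharya and Lin and its successors give sufficient conditions for a rescaled sample Fréchet mean to converge in law. Assuming a nonsingular score covariance, we give a necessary and sufficient condition for every scalar normalisation, and we determine all the limit laws. In particular, √n-asymptotic normality is equivalent to a nondegenerate second-order expansion of the Fréchet function. We also prove two limit theorems that need no regularity of the Fréchet function and no condition on the cut locus. First, up to a vanishing relative error, the sample mean is the image of a Gaussian vector under the gradient of a Legendre transform. Second, the population gradient at the sample mean is asymptotically normal. The results hold on every complete Riemannian manifold, and on metric spaces under a one-sided bound on second derivatives.

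## 1. Setting and previous results

Let $(S,\rho)$ be a metric space, let $Y_1,Y_2,\dots$ be i.i.d. with law $Q$, and let $Q_n$ be the empirical measure. Write $Qg=\int g\,dQ$ and $\mathbb G_n=\sqrt n(Q_n-Q)$. The Fréchet function is $F=\frac12\int\rho(\cdot,q)^2\,Q(dq)$. A sample mean $\mu_n$ is a measurable minimiser of the Fréchet function of $Q_n$. As in [BL], we assume the following.

* $F$ is finite and has a unique minimiser $\mu$, and $\mu_n\to\mu$ in probability.
* There is a homeomorphism $\phi$ from a Borel set $U\ni\mu$ onto an open subset of $\mathbb R^d$, with $\phi(\mu)=0$ and $\mathbb P(\mu_n\in U)\to1$. The set $U$ need not be open; it may be a stratum.

Let $B_r$ be the closed ball of radius $r$ about $0$, and fix $B=B_{r_0}\subset\phi(U)$. For $x\in B$ put
$$h(x,q)=\tfrac12\rho(\phi^{-1}x,q)^2-\tfrac12\rho(\mu,q)^2,\qquad f(x)=Qh(x,\cdot),\qquad f_n(x)=Q_nh(x,\cdot).$$
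Let $E_n=\{\mu_n\in\phi^{-1}(B)\}$. Put $x_n=\phi(\mu_n)$ on $E_n$, and $x_n=0$ otherwise. Then $\mathbb P(E_n)\to1$, $x_n\to0$ in probability, and $x_n$ minimises $f_n$ on the event $E_n$.

Our structural hypothesis, for $p\ge2$, is:

> **(H$_p$)** There are measurable $K,L\ge0$ with $QK<\infty$ and $QL^p<\infty$ such that, for $Q$-a.e. $q$, the function $h(\cdot,q)$ is $L(q)$-Lipschitz on $B$ and $h(\cdot,q)-\frac12K(q)|\cdot|^2$ is concave on $B$.

**On a complete connected Riemannian manifold, (H$_p$) is only a moment condition.** With $\phi=\log_\mu$ it follows from $Q\rho(\mu,\cdot)^p<\infty$ (Lemma 5), and consistency follows from uniqueness of $\mu$ [BP, Theorem 2.3].

By Section 3, the score $\xi(q)=-\nabla h(0,q)$ exists $Q$-a.s. and has mean zero. On a manifold it equals $\log_\mu q$. Put
$$\Sigma=Q(\xi\xi^{\top}),\qquad S_n=n^{-1/2}\sum_{i\le n}\xi(Y_i),\qquad Z\sim N(0,\Sigma).$$
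On a manifold, $\Sigma$ is nonsingular unless $Q$ is carried by the image of a hyperplane under $\exp_\mu$.

### What was known

**Gaussian limits.** Bhattacharya and Lin [BL, Theorem 2.2] proved $\sqrt n\,x_n\Rightarrow N(0,\Lambda^{-1}\Sigma\Lambda^{-1})$ when $h(\cdot,q)$ is $C^2$, the score is square integrable, the Hessian is locally dominated, and its mean $\Lambda$ at $0$ is nonsingular. Their Theorem 3.3 allows some mass near the cut locus when $d>2$. Hotz, Le and Wood [HLW] treated compact manifolds with a density that is continuous near the cut locus. Qiu, Yao and Yu [QYY] removed their auxiliary geometric assumptions. Under (H$_2$), the expansion
$$f(x)=\tfrac12x^\top\Lambda x+o(|x|^2),\qquad \Lambda\text{ positive definite},\tag{1}$$
is sufficient. This follows from [V, Theorem 5.23] and almost sure differentiability at the mean [LB, LH]; see also [EH, P].

**Other limits.** Hotz and Huckemann [HH] found slower rates on the circle. Eltzner and Huckemann [EH] treated $f(x)=\sum_jc_j|x_j|^r+o(|x|^r)$. The most general result I know is due to Nakabayashi [N]. Under (H$_p$) with $p>2$, or its semiconvex analogue, and **assuming that $f$ is $C^{1,\alpha}$ near $0$**, it states that
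$$\sqrt n\,\nabla f(x_n)=S_n+o_{\mathbb P}(1).\tag{2}$$
Limit laws for $x_n$, also with matrix normalisations, are deduced in [N] when the rescaled gradient converges to a homeomorphism, or when $\nabla f$ has a local inverse with a scaling limit.

**Necessary conditions.** All these results give sufficient conditions. Complete descriptions of domains of attraction are known for one-dimensional convex problems: Smirnov [S] treated quantiles, and Ferger [F] treated minimisers of convex U-processes. The Fréchet problem is multivariate and in general not convex.

## 2. New results

Define the local Legendre transform
$$\psi(z)=\max_{x\in B}\{\langle z,x\rangle-f(x)\},\qquad z\in\mathbb R^d.$$
It is convex and nonnegative, and $\psi(0)=0$. Its germ at $0$ does not depend on $r_0$.

**Theorem 1 (all limit laws and their domains of attraction).** *Assume (H$_2$) and that $\Sigma$ is nonsingular. Let $a_n>0$ and*
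$$\Psi_n(z)=a_n\sqrt n\;\psi(z/\sqrt n).$$

*(a) The sequence $a_nx_n$ converges in law to a limit other than $\delta_0$ if and only if $\Psi_n$ converges pointwise to a finite function $\Psi\not\equiv0$.*

*(b) In that case $a_nx_n\Rightarrow\nabla\Psi(Z)$. The function $\Psi$ is convex, nonnegative and positively homogeneous of some degree $\beta\in[1,2]$. Moreover $a_{\lfloor tn\rfloor}/a_n\to t^{(\beta-1)/2}$ for every $t>0$.*

*(c) Every such $\Psi$ occurs with every nonsingular $\Sigma$, for some $Q$ on a compact metric space. For $d=1$, every such limit law occurs for the intrinsic mean on the circle.*

**Theorem 2 (exact condition for the CLT).** *Assume (H$_2$) and that $\Sigma$ is nonsingular.*

*(a) The sequence $\sqrt n\,x_n$ is tight if and only if $\liminf_{x\to0}f(x)/|x|^2>0$.*

*(b) It converges to a Gaussian law, with any mean and covariance, if and only if (1) holds. The limit is then $N(0,\Lambda^{-1}\Sigma\Lambda^{-1})$.*

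The new part of Theorem 2 is necessity. Proposition 8 gives sufficiency in a form that contains both theorems of [BL].

The next result describes $x_n$ whether or not any normalisation makes it converge.

**Theorem 3 (universal approximation).** *Assume (H$_p$) for some $p>2$ and that $\Sigma$ is nonsingular. There are $\gamma=\gamma(p,d)>0$ and, on an enlarged probability space, vectors $Z_n\sim N(0,\Sigma)$ such that*
$$|x_n-t_n|=O_{\mathbb P}\big(|t_n|^{1+\gamma}\big),\qquad\text{where } t_n=\nabla\psi(Z_n/\sqrt n).$$
*In particular, $|x_n-t_n|/|t_n|\to0$ in probability.*

The function $f$ need not be differentiable throughout any neighbourhood of $0$ (Section 8). It does have one-sided partial derivatives $\partial_j^\pm f$, and the coordinates of every supergradient lie between them.

**Theorem 4 (gradient CLT without regularity).**

*(a) Assume (H$_p$) for some $p>2$. Then, for every $j$ and both signs,*
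$$\sqrt n\,\partial_j^\pm f(x_n)=(S_n)_j+o_{\mathbb P}(1).$$
*Hence $\sqrt n\,v_n\Rightarrow N(0,\Sigma)$ for every measurable choice of supergradients $v_n$ of $f$ at $x_n$.*

*(b) Let $M$ be a compact connected Riemannian manifold without boundary. There is a constant $C_M$ such that, for every $n$ and every $Q$, with or without a unique mean,*
$$\mathbb E\,\sup\{|v|: v\text{ a supergradient of }F\text{ at }\mu_n\}\le C_M/\sqrt n .$$

Thus the $C^{1,\alpha}$ assumption in (2) can be deleted in the semiconcave case, which includes all complete Riemannian manifolds. It cannot simply be deleted in the semiconvex case, as a median located at an atom shows.

Theorem 1 concerns scalar normalisations. I do not classify limits under matrix normalisations, nor decide which $\Psi$ occur on a given manifold of dimension $d\ge2$.

**Methods.** The necessity proofs recover the Fréchet function's behaviour from the limit law, using McCann's uniqueness theorem for monotone transport maps.

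For Theorem 4 the difficulty is that supergradients of concave losses need not even obey a uniform law of large numbers [TR]. We show instead that minimality places $x_n$ where the gradients oscillate little, at all relevant scales. This is a quantitative form of the link between minimality and differentiability used in [LB, LH].

One-sided partial derivatives and $(2+\eta)$-moments are used as in [N]. Peeling and chaining are standard [V]. So is the description of a limit as the minimiser of a randomly tilted function; see for example [K].

## 3. Preliminaries

The letters $c,c'$ denote positive constants that may change from line to line. We discard the null set in (H$_p$).

The first lemma is well known; compare [N].

**Lemma 5.** *On a complete connected Riemannian manifold, in normal coordinates at any point $\mu$ and for small $r_0$, the Lipschitz and concavity conditions of (H$_p$) hold with $K=L=c(1+\rho(\mu,\cdot))$.*

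*Proof.* Choose $r_0$ so that $\rho^2$ is smooth near all pairs of points within distance $2r_0$ of $\mu$. This settles the case $\rho(\mu,q)\le2r_0$. For other $q$ and $x\in B$,
$$\rho(\exp_\mu x,q)^2=\min_{z:\ \rho(\mu,z)=2r_0}\big(\rho(\exp_\mu x,z)+\rho(z,q)\big)^2 .$$
Since $\rho(\exp_\mu x,z)\ge r_0$, the functions on the right have first and second $x$-derivatives bounded by $c(1+\rho(\mu,q))$. Lipschitz bounds and concavity are preserved by taking minima. ∎

### Oscillation of gradients at a minimiser

For an open ball $\{|y-x|<r\}\subset B$, define
$$W(x,r)(q)=\sum_{j=1}^d\operatorname{diam}\{\partial_j^+h(y,q),\ \partial_j^-h(y,q):\ |y-x|<r\}.$$
This is measurable in $q$, since the suprema and infima involved equal those of countably many difference quotients. It increases when the ball is enlarged, and $W\le2dL$. Put $c_d=2d(4d^2+1)$.

**Lemma 6.** *Let $Q'$ be $Q$ or $Q_n$, and let $x$ minimise $Q'h$ over $B$. If $r>0$ and $|x|+2\sqrt d\,r\le r_0$, then*
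$$Q'W(x,r)\le c_d\,r\,Q'K .$$

*Proof.* Fix $q$ and a supergradient $v$ of $h=h(\cdot,q)$ at $x$. The function
$$u(y)=h(x)+\langle v,y-x\rangle+\tfrac12K|y-x|^2-h(y)$$
is convex and nonnegative on $B$. Let $s=2\sqrt d\,r$. The convex hull of the points $x\pm se_j$ contains the ball of radius $2r$ about $x$. On that ball,
$$0\le u\le J:=\sum_{j,\pm}u(x\pm se_j)=4d^2Kr^2+\sum_{j,\pm}\big(h(x)-h(x\pm se_j)\big).$$
By convexity, $|\partial_j^\pm u(y)|\le J/r$ when $|y-x|<r$. Hence $|\partial^\pm_jh(y)-v_j|\le Kr+J/r$, and
$$W(x,r)\le c_dKr+\frac{2d}{r}\sum_{j,\pm}\big(h(x)-h(x\pm se_j)\big).$$
The $Q'$-integral of the last sum is at most $0$, because $x$ is a minimiser. ∎

Put $\kappa=QK$ and $r_1=r_0/(2\sqrt d)$. Lemma 6 gives $QW(0,r)\le c_d\kappa r$ for $r\le r_1$. So $W(0,r)\downarrow0$ a.s. as $r\downarrow0$, and the partial derivatives of $h$ at $0$ exist a.s. Let $-\xi$ be the vector of these derivatives. The remainder
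$$R(x,q)=h(x,q)+\langle\xi(q),x\rangle$$
is $W(0,r)(q)$-Lipschitz on $B_r$. In particular $h$ is a.s. differentiable at $0$, and $QR(x)=O(|x|^2)$. Minimality of $0$ then forces $Q\xi=0$. Consequently
$$0\le f(x)\le\tfrac12\kappa|x|^2,\qquad f\text{ is }c_d\kappa r\text{-Lipschitz on }B_r\quad(r\le r_1),\tag{3}$$
where the upper bound uses the concavity of $f-\frac12\kappa|\cdot|^2$. Also
$$\sqrt n\,f_n(x)=\sqrt n\,f(x)-\langle S_n,x\rangle+\mathbb G_nR(x).\tag{4}$$

### Empirical process bounds

Suppose $k(0,q)=0$ and $k(\cdot,q)$ is $\ell(q)$-Lipschitz on $B_r$. By [V, Example 19.7 and Corollary 19.35],
$$\mathbb E\sup_{B_r}|\mathbb G_nk|\le c\,r\,(Q\ell^2)^{1/2},\tag{5}$$
with $c$ depending only on $d$. Hence, for $r\le r_1$,
$$\mathbb E\sup_{B_r}|\mathbb G_nR|\le c\,r\,w(r),\qquad w(r):=\big(QW(0,r)^2\big)^{1/2}.\tag{6}$$
By dominated convergence, $w(r)\to0$ as $r\to0$.

When $p>2$ we may assume $p\le3$, and we put $\theta=(p-2)/(p-1)$. Hölder's inequality gives
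$$QV^2\le(QV)^\theta(QV^p)^{1-\theta}\le c\,(QV)^\theta\qquad\text{whenever }0\le V\le2dL.\tag{7}$$
In that case $w(r)\le cr^{\theta/2}$.

**Lemma 7 (peeling).** *Let $k$ be as in (5) on $B$, with $Q\ell^2<\infty$. Suppose there are constants $A,c>0$ such that, with probability tending to one,*
$$a_n|x_n|\le A\qquad\text{or}\qquad c\,(a_n|x_n|)^{3/2}\le a_n|\mathbb G_nk(x_n)|.$$
*Then $a_nx_n$ is tight.*

*Proof.* By (5) and Markov's inequality, the probability that the second inequality holds and $2^j<a_n|x_n|\le2^{j+1}$ is at most $c'2^{-j/2}$. Sum over large $j$. ∎

### The Legendre transform

Let $T(z)$ be a Borel choice of maximiser in the definition of $\psi(z)$. It is a subgradient of $\psi$ at $z$, so $T=\nabla\psi$ Lebesgue-a.e. Since $0$ is the only minimiser of the continuous function $f$ on $B$, we have $T(z)\to0$ as $z\to0$. Testing with $x=z/\kappa$ and using (3) gives
$$\frac{|z|^2}{2\kappa}\le\psi(z)\le|z|\,|T(z)|\qquad(|z|\le\kappa r_0).\tag{8}$$

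We use three facts about finite convex functions on $\mathbb R^d$.

* A pointwise bounded sequence is locally equi-Lipschitz and has a convergent subsequence. Pointwise convergence is locally uniform [R, Theorems 10.6, 10.8, 10.9].
* If $\Psi_n\to\Psi$, $z_n\to z$ and $\Psi$ is differentiable at $z$, then subgradients of $\Psi_n$ at $z_n$ converge to $\nabla\Psi(z)$ [R, Theorem 24.5].
* If the gradients of two convex functions push an absolutely continuous probability measure forward to the same law, they agree almost everywhere for that measure. No moment condition is needed (McCann [M]).

## 4. Proof of Theorem 1(a) and (b)

Either condition in (a) forces $a_n\to\infty$, since $x_n\to0$ in probability and $\psi(z)=o(|z|)$. Put $u_n=a_nx_n$ and $b_n=a_n\sqrt n$.

**Step 1. If $u_n$ is tight, then $\sup_n\Psi_n(z)<\infty$ for every $z$.**

Suppose $\Psi_n(z)\to\infty$ along a subsequence. The deterministic points $y_n=T(z/\sqrt n)$ tend to $0$. By (8), $a_n|y_n|\to\infty$. Since $\psi\ge0$, we also have $\sqrt nf(y_n)\le|z||y_n|$.

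Pass to a further subsequence with $y_n/|y_n|\to e$. By (4) and (6),
$$\sqrt n f_n(y_n)/|y_n|\le|z|-\langle S_n,e\rangle+o_{\mathbb P}(1).$$
As $\Sigma$ is nonsingular, the right side is below $-1$ with probability bounded away from $0$ for large $n$.

On the other hand, $f\ge0$ gives $\sqrt nf_n(x_n)\ge-|\mathbb G_nh(x_n)|$. By tightness and (5),
$$|\mathbb G_nh(x_n)|=O_{\mathbb P}(1/a_n)=o_{\mathbb P}(|y_n|).$$
This contradicts the inequality $f_n(x_n)\le f_n(y_n)$, which holds on $E_n$.

**Step 2. If, along a subsequence, $u_n$ is tight and $\Psi_n$ converges to a finite $\Psi$, then $u_n\Rightarrow\nabla\Psi(Z)$ along it.**

Now let $y_n=T(S_n/\sqrt n)$. The vector $a_ny_n$ is a subgradient of $\Psi_n$ at $S_n$. The $\Psi_n$ are locally equi-Lipschitz, so $a_ny_n$ is tight. By (6),
$$\varepsilon_n:=a_n\big(|\mathbb G_nR(x_n)|+|\mathbb G_nR(y_n)|\big)=o_{\mathbb P}(1).$$
On $E_n$, the inequality $f_n(x_n)\le f_n(y_n)$ and (4) give
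$$\langle S_n,u_n\rangle-b_nf(x_n)\ge\Psi_n(S_n)-\varepsilon_n.$$
Therefore, for every $z$,
$$\Psi_n(z)\ge\langle z,u_n\rangle-b_nf(x_n)\ge\Psi_n(S_n)+\langle z-S_n,u_n\rangle-\varepsilon_n .$$

Let $(Z,X)$ be a subsequential weak limit of $(S_n,u_n)$. By locally uniform convergence, almost surely
$$\Psi(z)\ge\Psi(Z)+\langle z-Z,X\rangle\quad\text{for all rational }z.$$
So $X$ is a subgradient of $\Psi$ at $Z$. Since $Z$ has a density, $X=\nabla\Psi(Z)$ a.s.

**Step 3. Necessity.**

Suppose $u_n\Rightarrow\nu$. By Step 1, every subsequence of $(\Psi_n)$ has a convergent further subsequence. By Step 2, each limit $\Psi$ satisfies $\nabla\Psi(Z)\sim\nu$. The density of $Z$ is positive, so McCann's theorem shows that all these limits have the same gradient Lebesgue-a.e. They all vanish at $0$, so they coincide.

Thus the whole sequence $\Psi_n$ converges. The limit is identically zero exactly when $\nu=\delta_0$.

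In the remaining steps, assume only that $\Psi_n\to\Psi\not\equiv0$, with $\Psi$ finite.

**Step 4. Homogeneity.**

Fix $\lambda>0$ and let $m=\lfloor n/\lambda^2\rfloor$. Then
$$\Psi_n\big(\sqrt{n/m}\;z\big)=(b_n/b_m)\,\Psi_m(z).$$
Choose $z_0$ with $\Psi(z_0)>0$. Taking $z=z_0$ shows that $b_n/b_m\to\tau(\lambda):=\Psi(\lambda z_0)/\Psi(z_0)$. It follows that $\Psi(\lambda z)=\tau(\lambda)\Psi(z)$ for all $z$.

The function $\tau$ is continuous and multiplicative, with $\tau(1)=1$. So $\tau(\lambda)=\lambda^\beta$ for some $\beta$, and $b_{\lfloor tn\rfloor}/b_n\to t^{\beta/2}$. Convexity and $\Psi(0)=0$ give $\beta\ge1$. By (8), $b_n=O(n)$. Since $b_{2n}/b_n\to2^{\beta/2}$, this gives $\beta\le2$.

**Step 5. Tightness.**

Let $\bar\psi(t)=\max_{|z|\le t}\psi(z)$. Then
$$b_n\bar\psi(\lambda/\sqrt n)\to\lambda^\beta\max_{|z|\le1}\Psi(z)>0.$$
Every small $t$ lies in $[0.9/\sqrt n,\,1/\sqrt n]$ for some large $n$, and $(2/0.9)^2<8$. So there is $t_0>0$ with $\bar\psi(2t)\le8\bar\psi(t)$ for $t\le t_0$. Iterating gives a constant $A$ such that
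$$b_n\bar\psi(\lambda/\sqrt n)\le A\lambda^3\qquad(1\le\lambda\le t_0\sqrt n).$$
By the definition of $\psi$, we have $f(x)\ge t|x|-\bar\psi(t)$ for all $t>0$. Hence, for $\lambda$ in the same range,
$$b_nf(x)\ge\lambda a_n|x|-A\lambda^3.$$

For $x\in B$ with $a_n|x|\ge2A$, take $\lambda=(a_n|x|/(2A))^{1/2}$. This lies in the range for large $n$, because $a_n=O(\sqrt n)$. We obtain
$$b_nf(x)\ge c\,(a_n|x|)^{3/2}.$$
On $E_n$ we have $f_n(x_n)\le f_n(0)=0$, so $b_nf(x_n)\le a_n|\mathbb G_nh(x_n)|$. Lemma 7 shows that $u_n$ is tight. Step 2 now gives $u_n\Rightarrow\nabla\Psi(Z)$. ∎

Part (c) is proved in Section 8.

## 5. Proof of Theorem 2

Take $a_n=\sqrt n$, so that $\Psi_n(z)=n\psi(z/\sqrt n)$.

**Part (a).** If $\sqrt n\,x_n$ is tight, Step 1 shows that the $\Psi_n$ are uniformly bounded on the unit ball. Hence $\psi(z)\le C|z|^2$ near $0$ for some $C$. Taking $z=x/(2C)$ in $f(x)\ge\langle z,x\rangle-\psi(z)$ gives $f(x)\ge|x|^2/(4C)$ near $0$.

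Conversely, quadratic growth near $0$ extends to all of $B$ by compactness. Then $cn|x_n|^2\le\sqrt n|\mathbb G_nh(x_n)|$ on $E_n$, and Lemma 7 applies.

**Necessity in (b).** Suppose $\sqrt n\,x_n\Rightarrow N(m,V)$. By Steps 1–3, $\Psi_n\to\Psi$ with $\nabla\Psi(Z)\sim N(m,V)$. Put
$$A=\Sigma^{-1/2}(\Sigma^{1/2}V\Sigma^{1/2})^{1/2}\Sigma^{-1/2}.$$
The map $z\mapsto m+Az$ is the gradient of a convex function, and it also sends $N(0,\Sigma)$ to $N(m,V)$. By McCann's theorem,
$$\Psi(z)=\langle m,z\rangle+\tfrac12z^\top Az.$$
By (8), $\Psi(z)\ge|z|^2/(2\kappa)$. So $m=0$ and $A$ is positive definite.

Apply the convergence of $\Psi_n$ and of its subgradients with $n=\lfloor|z|^{-2}\rfloor$. This gives, as $z\to0$,
$$\psi(z)=\tfrac12z^\top Az+o(|z|^2),\qquad T(z)=Az+o(|z|).$$
Let $\Lambda=A^{-1}$ and $y=T(\Lambda x)=x+o(|x|)$. Then
$$f(y)=\langle\Lambda x,y\rangle-\psi(\Lambda x)=\tfrac12x^\top\Lambda x+o(|x|^2).$$
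By (3), $|f(x)-f(y)|\le c|x||x-y|=o(|x|^2)$. This proves (1).

**Sufficiency in (b)** follows from a small extension of [V, Theorem 5.23].

**Proposition 8.** *In (H$_2$), weaken the Lipschitz condition to: $h(\cdot,q)$ is $(L(q)+K(q)r)$-Lipschitz on $B_r$ for every $r\le r_0$. Allow $\Sigma$ to be singular. If (1) holds, then $\sqrt n\,x_n=\Lambda^{-1}S_n+o_{\mathbb P}(1)$.*

The assumptions of [BL, Theorem 2.2] imply these for small $r_0$, with $L=|\nabla h(0,\cdot)|$ and $K=\sup_B\|D^2h\|$. So do those of [BL, Theorem 3.3], by Lemma 5.

*Proof.* Lemma 6 did not use the Lipschitz bound. So $\xi$ exists, $|\xi|\le L$ and $Q\xi=0$. We may assume $L\ge1$. Put
$$\chi(t)=\min\{1,(2-t)_+\},\qquad \tilde h(x)=h(x)\,\chi(K|x|/L).$$
Then $\tilde h$ is $9L$-Lipschitz, agrees with $h$ near $0$, and satisfies
$$|h-\tilde h|\le2K\,\mathbf 1\{K|x|>L\}\,|x|^2 .$$
Choose $\delta_n\to0$ with $\sqrt n\delta_n\to\infty$ and $\mathbb P(|x_n|>\delta_n)\to0$. Since $Q(K\mathbf 1\{K\delta_n>L\})\to0$, we have uniformly on $B_{\delta_n}$
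$$f_n(x)=\tfrac12x^\top\Lambda x+n^{-1/2}\mathbb G_n\tilde h(x)+o_{\mathbb P}(1)|x|^2 .$$
Since $f_n(x_n)\le0$, Lemma 7 shows that $\sqrt n\,x_n$ is tight.

The Lipschitz constant of $\tilde h+\langle\xi,\cdot\rangle$ on $B_r$ is at most $10L$, and it tends to $0$ a.s. as $r\to0$. So (5) gives, uniformly on compact sets,
$$nf_n(u/\sqrt n)=\tfrac12u^\top\Lambda u-\langle S_n,u\rangle+o_{\mathbb P}(1).$$
Comparing the values at $u=\sqrt n\,x_n$ and $u=\Lambda^{-1}S_n$ proves the claim. ∎

## 6. Proof of Theorem 3

The order of magnitude of $x_n$ may itself be random, so we work at all dyadic scales at once.

**Step 1. Coupling.** For $2<p\le3$, the multivariate Berry–Esseen theorem [BR, §18] states that
$$\sup_{C\text{ convex, Borel}}|\mathbb P(S_n\in C)-\mathbb P(Z\in C)|=O(n^{-(p-2)/2}).$$
Fix $0<\delta<(p-2)/(4d)$. Divide $[-n^\delta,n^\delta]^d$ into $O(n^{2d\delta})$ cubes of diameter at most $n^{-\delta}$, and treat the complement as one further cell. The laws of the cells containing $S_n$ and $Z$ differ by $o(1)$ in total variation, and the outer cell has probability $o(1)$. A maximal coupling of the cells gives $Z_n\sim N(0,\Sigma)$ with
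$$\mathbb P(|S_n-Z_n|>n^{-\delta})\to0.$$
Almost surely $t_n=T(Z_n/\sqrt n)$.

**Step 2. Two bounds valid at all scales.** Let $\alpha=\min\{\delta,\theta/4\}$. Let $\mathcal R$ be the set of powers of $2$ not exceeding $\min\{1,r_1\}$. By (6) and (7),
$$X_n=\sum_{r\in\mathcal R}r^{-1-\alpha}\sup_{B_r}|\mathbb G_nR|$$
has expectation bounded in $n$.

For $r\in\mathcal R$, put $s=r^{\alpha/2}$ and define the deterministic functions
$$\varphi_{n,r}(z)=\frac1r\max_{x\in B_r}\{\langle z,x\rangle-\sqrt nf(x)\},$$
$$\Delta_{n,r}(z)=\sum_{j=1}^d\big[\varphi_{n,r}(z+se_j)+\varphi_{n,r}(z-se_j)-2\varphi_{n,r}(z)\big].$$
The function $\varphi_{n,r}$ is convex and $1$-Lipschitz. In particular, each bracket is nonnegative. If $\eta$ is the density of $Z$, the expectation of the $j$th bracket at $Z_n$ equals
$$\int\big(\varphi_{n,r}(z+se_j)-\varphi_{n,r}(z)\big)\big(\eta(z)-\eta(z+se_j)\big)\,dz\le s^2\|\partial_j\eta\|_{L^1}.$$
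Thus $\mathbb E\Delta_{n,r}(Z_n)\le cr^\alpha$, and
$$X_n'=\sum_{r\in\mathcal R}r^{-3\alpha/4}\Delta_{n,r}(Z_n)$$
also has bounded expectation.

**Step 3. The random scale.** Let $r$ be the power of $2$ with
$$r/2<\max\{|x_n|,|t_n|\}\le r.$$
Then $r\to0$ in probability. With probability tending to one, $E_n$ holds, $r\in\mathcal R$, and by (8)
$$r\ge|t_n|\ge\frac{|Z_n|}{2\kappa\sqrt n}\ge\frac1n,\qquad |S_n-Z_n|\le n^{-\delta}\le r^\alpha .$$
Work on this event, and write $\varphi=\varphi_{n,r}$.

The point $t_n$ lies in $B_r$, so it attains the maximum defining $\varphi(Z_n)$. From $f_n(x_n)\le f_n(t_n)$ and (4),
$$\frac1r\big(\langle Z_n,x_n\rangle-\sqrt nf(x_n)\big)\ge\varphi(Z_n)-\varepsilon,\qquad\varepsilon=2(1+X_n)r^\alpha .$$
Let $e=\pm e_j$. Using $x_n$ and $t_n$ as competitors gives
$$\varphi(Z_n+se)\ge\varphi(Z_n)-\varepsilon+\frac sr\langle e,x_n\rangle,\qquad\varphi(Z_n-se)\ge\varphi(Z_n)-\frac sr\langle e,t_n\rangle .$$
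Adding these inequalities,
$$\frac{\langle e,x_n-t_n\rangle}{r}\le\frac{\Delta_{n,r}(Z_n)+\varepsilon}{s}\le X_n'r^{\alpha/4}+2(1+X_n)r^{\alpha/2}.$$
Hence $|x_n-t_n|=O_{\mathbb P}(r^{1+\alpha/4})$. In particular, with probability tending to one, $|x_n-t_n|\le r/4$ and therefore $|t_n|\ge r/4$. The theorem follows with $\gamma=\alpha/4$. ∎

## 7. Proof of Theorem 4

**Part (a).** Fix $j$ and a sign, and put $g(x)=\partial_j^\pm h(x,\cdot)$. Then $|g(x)|\le L$, and $Qg(x)=\partial_j^\pm f(x)$ by dominated convergence. We work on the event
$$D_n=E_n\cap\{|x_n|\le r_0/4,\ Q_nK\le\kappa+1\},$$
whose probability tends to one.

Minimality gives $\partial_j^-f_n(x_n)\le0\le\partial_j^+f_n(x_n)$. Semiconcavity gives $\partial_j^+f_n\le\partial_j^-f_n$. So $Q_ng(x_n)=0$, and
$$\sqrt n\,\partial_j^\pm f(x_n)=-\mathbb G_ng(x_n).\tag{9}$$
Since $-\mathbb G_ng(0)=(S_n)_j$, it remains to show that $\mathbb G_n[g(x_n)-g(0)]\to0$ in probability.

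**Step 1. A chain leading to $x_n$.** Let $\delta_k=2^{-k}$, and fix $m\ge1$ with $8\sqrt d\,\delta_m\le r_0$. For $k\ge m$ put
$$\Gamma_k=(\delta_k/\sqrt d)\,\mathbb Z^d\cap B_{r_0/2},$$
so that $\#\Gamma_k\le c2^{kd}$. Let $y_k\in\Gamma_k$ be nearest to $x_n$. Then $|y_k-x_n|\le\delta_k/2$.

The open ball of radius $\delta_k$ about $y_k$ contains $x_n$ and $y_{k+1}$. It lies inside the open ball of radius $2\delta_k$ about $x_n$. Lemma 6, applied to $Q_n$, therefore gives
$$Q_nW(y_k,\delta_k)\le A\delta_k\quad\text{for all }k\ge m,\qquad A=2c_d(\kappa+1).\tag{10}$$

**Step 2. From the sample to the population.** For $y\in\Gamma_k$, call the pair $(k,y)$ *good* if $QW(y,\delta_k)\le2A\delta_k$, and *bad* otherwise. This notion is deterministic.

For $V\ge0$ with $QV>0$, the inequality $e^{-t}\le1-t+t^2/2$ for $t\ge0$ and Chernoff's bound give
$$\mathbb P\big(Q_nV\le\tfrac12QV\big)\le\exp\Big(-\frac{n(QV)^2}{8\,QV^2}\Big).$$
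By (7), every bad pair therefore satisfies
$$\mathbb P\big(Q_nW(y,\delta_k)\le A\delta_k\big)\le\exp(-c\,n\,\delta_k^{2-\theta}).$$

Choose $\sigma$ with $\frac12<\sigma<\frac1{2-\theta}$, and let $N=\lceil\sigma\log_2n\rceil$. By (10) and a union bound, all the pairs $(k,y_k)$ with $m\le k\le N$ are good, outside an event of probability at most
$$c\,n^{\sigma d}\exp\big(-c'n^{1-\sigma(2-\theta)}\big).\tag{11}$$

**Step 3. Summing along the chain.** When $(N,y_N)$ is good,
$$|\mathbb G_n[g(x_n)-g(y_N)]|\le\sqrt n\,(Q_n+Q)W(y_N,\delta_N)\le3A\,n^{1/2-\sigma}.$$
Let $\mathcal L_k$ be the deterministic class of functions $g(y')-g(y)$ such that $(k,y)$ is good, $y'\in\Gamma_{k+1}$ and $|y'-y|<\delta_k$. Include the zero function. On $D_n$, outside the event in (11),
$$|\mathbb G_n[g(x_n)-g(y_m)]|\le3A\,n^{1/2-\sigma}+\sum_{k=m}^{N-1}\max_{\ell\in\mathcal L_k}|\mathbb G_n\ell|.\tag{12}$$

The class $\mathcal L_k$ has at most $c2^{kd}$ members. Each member satisfies $|\ell|\le2L$ and, by goodness and (7), $Q\ell^2\le c\delta_k^\theta$.

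For a class of $J$ functions bounded by $b$, with second moments at most $v^2$, Bernstein's maximal inequality [V, Lemma 19.33] gives
$$\mathbb E\max|\mathbb G_n\ell|\le c\Big(v\sqrt{\log(1+J)}+bn^{-1/2}\log(1+J)\Big).$$
Apply this to the functions $\ell\,\mathbf 1\{L\le n^{1/p}\}$. The remaining parts contribute at most $4\sqrt n\,Q(L\mathbf 1\{L>n^{1/p}\})\le cn^{1/p-1/2}$. Hence
$$\mathbb E\max_{\ell\in\mathcal L_k}|\mathbb G_n\ell|\le c\big(\sqrt k\,2^{-k\theta/2}+k\,n^{1/p-1/2}\big).$$
Since $N=O(\log n)$, the right side of (12) has expectation at most
$$c\sum_{k\ge m}\sqrt k\,2^{-k\theta/2}+o(1),$$
with $c$ independent of $m$. For fixed $m$, we have $y_m=0$ with probability tending to one. Letting $n\to\infty$ and then $m\to\infty$ proves (a).

**Part (b).** Cover $M$ by finitely many normal coordinate balls $B_{r_0/4}$, with $r_0$ as in Lemma 5. In each chart, $K$ and $L$ can be taken to be constants depending only on $M$. Take $p=3$.

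The derivation of (9)–(12) did not use that the centre of the chart minimises $F$. So it applies in each chart, on the event that $\mu_n$ lies in that chart's ball $B_{r_0/4}$. All constants are independent of $Q$.

Fix $m$. Outside the event in (11), $\sqrt n|\partial_j^\pm f(x_n)|$ is at most $\max_{y\in\Gamma_m}|\mathbb G_ng(y)|$ plus the right side of (12). Both terms have expectation bounded uniformly in $n$ and $Q$. On the event in (11), and for the finitely many $n$ with $N<m$, use the trivial bound $L\sqrt n$. Summing over charts, coordinates and signs proves (b). ∎

## 8. Sharpness and an example

### Proof of Theorem 1(c)

Let $\Psi\not\equiv0$ be convex, nonnegative and positively homogeneous of degree $\beta\in[1,2]$. Then $\Psi^{1/\beta}$ is convex, being the gauge of the convex set $\{\Psi\le1\}$. Choose a convex nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$, that near $0$ equals
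$$\frac{t}{\log(1/t)}\quad(\beta=1),\qquad t^\beta\quad(1<\beta<2),\qquad t^2\log(1/t)\quad(\beta=2).$$
Put
$$H(z)=\omega\big(\Psi(z)^{1/\beta}\big)+\tfrac12|z|^2,$$
and let $\Phi$ be the convex conjugate of $H$. Since $H$ is $1$-strongly convex, $\Phi$ is finite and has a $1$-Lipschitz gradient. Since $0\le H(z)=o(|z|)$ at $0$, the only minimiser of $\Phi$ is $0$, and $\Phi(0)=0$.

Suppose that $f=\Phi$ on $B$. Then $\psi=H$ near $0$. With $a_n\sqrt n=1/\omega(n^{-1/2})$ we get $\Psi_n\to\Psi$, because $\omega(\lambda t)/\omega(t)\to\lambda^\beta$ and $t^2/\omega(t)\to0$ as $t\to0$. It remains to realise $f=\Phi$.

*Any dimension.* Let $\xi_1,\dots,\xi_{2d}$ be the vectors $\pm\sqrt d\,\Sigma^{1/2}e_j$. Let $S$ consist of the Euclidean ball $B_2$ and $2d$ further points $q_i$, with
$$\rho(x,q_i)=\big(D^2+2\Phi(x)-2\langle\xi_i,x\rangle\big)^{1/2},\qquad\rho(q_i,q_k)=\tfrac32D\quad(i\ne k).$$
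For large $D$, each $\rho(\cdot,q_i)$ is $1$-Lipschitz on $B_2$ and equals $D+O(1/D)$. So $\rho$ is a metric, and $S$ is compact.

Let $Q$ be uniform on the $q_i$. Then $F=\frac12D^2+\Phi$ on $B_2$, while $F(q_i)\ge\frac9{16}D^2$. Thus $0$ is the unique mean, and sample means are consistent by compactness. On $B=B_1$ we have $h(x,q_i)=\Phi(x)-\langle\xi_i,x\rangle$. So (H$_2$) holds, $f=\Phi$, and the score has covariance $\Sigma$.

*The circle.* On $\mathbb R/2\pi\mathbb Z$, in the sense of distributions,
$$F''=1-2\pi\,Q(\pi+\cdot).\tag{13}$$
For small $\epsilon$, give $Q$ the density $(1-\Phi''(x))/(2\pi)\ge0$ at $\pi+x$, for $|x|<\epsilon$. Put the remaining mass at a point $q_0=O(\epsilon)$, chosen so that $F'(0)=0$.

By (13), $F$ is convex on $[q_0-\pi,q_0+\pi]$, and $f=\Phi$ on $(-\epsilon,\epsilon)$. So $0$ is the unique mean. The score variance is positive, since $\Phi$ differs from $x^2/2$ near $0$ and so $Q$ is not a point mass. By homogeneity, the value of this variance changes the limit law only by a scale factor, which can be absorbed into $a_n$. ∎

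### An example with no regularity and no limit law

On the circle, fix $0<b<1/(8\pi)$. Put mass $b2^{-k}$ at each of the points $\pi\pm2^{-k}$, $k\ge1$, and put the remaining mass at $0$. By (13),
$$f(x)=\tfrac12x^2-2\pi b\sum_{k\ge1}2^{-k}\big(|x|-2^{-k}\big)_+\ \ge\ \big(\tfrac12-4\pi b\big)x^2\qquad(|x|\le\pi).$$
So $0$ is the unique mean, and $\sqrt n\,x_n$ is tight. The function $f$ has kinks at all the points $\pm2^{-k}$, so the regularity hypothesis of [N] fails.

Near $0$ we have $f(x/2)=f(x)/4$, and hence $\psi(z/2)=\psi(z)/4$. Suppose that $\Psi_n\to\Psi\not\equiv0$ for some choice of $a_n$. Taking $n=4^k$ shows that $\psi$ is a multiple of $\Psi$ near $0$. Then $\psi$ is even and homogeneous there, necessarily of degree $2$. So $T$ is linear and $f$ is quadratic near $0$, which is false.

By Theorem 1, no scalar normalisation gives a limit other than $\delta_0$. Theorem 3 still describes $x_n$ up to a vanishing relative error, and Theorem 4 still gives $\sqrt n\,\partial^\pm f(x_n)\Rightarrow N(0,\Sigma)$.

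## References

[BL] R. Bhattacharya and L. Lin, Omnibus CLTs for Fréchet means and nonparametric inference on non-Euclidean spaces, *Proc. Amer. Math. Soc.* 145 (2017); arXiv:1306.5806.

[BP] R. Bhattacharya and V. Patrangenaru, Large sample theory of intrinsic and extrinsic sample means on manifolds I, *Ann. Statist.* 31 (2003).

[BR] R. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.

[EH] B. Eltzner and S. Huckemann, A smeary central limit theorem for manifolds with application to high-dimensional spheres, *Ann. Statist.* 47 (2019).

[F] D. Ferger, Minimizers of U-processes and their domains of attraction, arXiv:2503.14467.

[HH] T. Hotz and S. Huckemann, Intrinsic means on the circle: uniqueness, locus and asymptotics, *Ann. Inst. Statist. Math.* 67 (2015).

[HLW] T. Hotz, H. Le and A. Wood, Central limit theorem for intrinsic Fréchet means in smooth compact Riemannian manifolds, *Probab. Theory Related Fields* 189 (2024).

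[K] K. Knight, Limiting distributions for $L_1$ regression estimators under general conditions, *Ann. Statist.* 26 (1998).

[LB] H. Le and D. Barden, On the measure of the cut locus of a Fréchet mean, *Bull. London Math. Soc.* 46 (2014).

[LH] A. Lytchak and S. Huckemann, Zero probability of the cut locus of a Fréchet mean on a Riemannian manifold, arXiv:2508.00747.

[M] R. McCann, Existence and uniqueness of monotone measure-preserving maps, *Duke Math. J.* 80 (1995).

[N] Y. Nakabayashi, Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means, arXiv:2610.28301.

[P] S. Pal, A note on the cut-locus-corrected Fréchet mean central limit theorem, arXiv:2611.07956.

[QYY] R. Qiu, Y. Yao and Z. Yu, Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds, arXiv:2611.15177.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

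[S] N. V. Smirnov, Limit distributions for the terms of a variational series, *Amer. Math. Soc. Translation* 67 (1952).

[TR] L. Tian and J. Royset, Failure of uniform laws of large numbers for subdifferentials and beyond, arXiv:2511.16568.

[V] A. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
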